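\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}

\title{The Symplectic Form of 1/8 BPS ``Bubbling AdS''\\ in Type IIB Supergravity and M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the supergravity symplectic form on families of 1/8 BPS droplet geometries with $AdS_5\times S^5$ or $AdS_4\times S^7$ asymptotics. These geometries obey a nonlinear sixth order equation whose general solution is unknown. We show that the symplectic current is nevertheless a total derivative, and integrate it exactly for any shape, topology and number of droplets. The answer pairs a holomorphic function living on the droplets with the multipole moments of the solution. The K\"ahler potential for this form is the Dirichlet energy of the logarithm of the volume form of the base. The fluxes carried by the individual droplets are allowed to vary. The half-BPS result of Maoz and Rychkov (hep-th/0508059) is recovered as a special case, with its exact coefficient.
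\end{abstract}

\section{Introduction}

A family of supergravity solutions inherits a symplectic form from the action. Once this form is known, one can ask which quantum states the family represents without appealing to branes or to a dual field theory.

For the half-BPS geometries of Lin, Lunin and Maldacena (LLM) \cite{LLM} the form was found by Maoz and Rychkov \cite{MR}, following \cite{Grant}. They evaluated the Crnkovi\'c-Witten-Zuckerman current \cite{CW} around an arbitrary planar droplet and obtained the symplectic form of free fermions. Their computation starts from the explicit solution of a linear equation, and it requires all fluxes to be fixed. It succeeds because the current turns out to be a total derivative, a fact which they found by an ansatz and left unexplained.

The method has since been applied to D1-D5 geometries \cite{Rychkov} and to superstrata \cite{MS}, and the half-BPS phase space has been used to count states at finite $N$ \cite{ChangLin,Deddo}. The 1/8 BPS sector of $AdS_5\times S^5$ has been quantized using probe branes \cite{Biswas,Mandal}; see \cite{BG} for recent developments. As far as we know, the symplectic form of the backreacted geometries has not been found in this sector, nor for any of the bubbling geometries of M-theory.

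The local form of these geometries is known \cite{Kim,KimPark,GKW}. They are built from a K\"ahler metric in $n=3$ (type IIB) or $n=4$ (M-theory) complex dimensions. In type IIB the K\"ahler base is the exterior of a set of droplets in $\CC^3$ \cite{Chen}, whose shapes are restricted by regularity \cite{Lunin,Lin}. The difficulty is that the K\"ahler potential obeys a nonlinear sixth order equation. Beyond LLM, only special or perturbative smooth solutions are available, such as those of \cite{CLP,Giusto}.

In this paper we find the symplectic form without solving that equation. On the droplet boundaries the K\"ahler potential equals the real part of a function $W$ holomorphic inside the droplets. The flux of the solution defines a linear functional $h\mapsto\vev{h}$ on such functions. Our main result is
\begin{equation}
\omega=\delta\Theta,\qquad \tfrac12\,\delta\FF-i\,\Theta=\tau\,\vev{\delta W}. \label{main}
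\end{equation}
Here $\omega$ is the supergravity symplectic form, $\tau$ is a known constant, and $\FF$ is the explicit integral (\ref{Fdef}) over the base. The imaginary part of (\ref{main}) gives Darboux variables and the real part gives a K\"ahler potential. The formula is exact in the deformation of the geometry and holds in both theories.

We derive (\ref{main}) for every smooth family of solutions obeying the boundary conditions of Section \ref{moduli}. We do not prove that a nonlinear solution exists for each $W$. We do construct a linearized solution around the vacuum for each polynomial $W$.

The plan is as follows. Section 2 describes the solutions and derives (\ref{main}). In Section 3 we apply it to variations which move flux between droplets, to the LLM family, and to the quantization around the two vacua. We conclude in Section 4. The longer computations are collected in the appendix.

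\section{The symplectic form of droplet geometries}

\subsection{Supergravity solutions}

We treat the two theories together, using the constants
\begin{equation}
(n,p,m,\gamma)=(3,3,2,2)\ \ \text{(type IIB)},\qquad (n,p,m,\gamma)=(4,2,1,\tfrac32)\ \ \text{(M-theory)}.
\end{equation}
They satisfy $m=p-1$, $2\gamma=p+1=(n-1)m$, $nm=2p$ and $(n-2)m=2$. The metric $G$ and the gauge potential are
\begin{equation}
ds^2=y^2\left(-\eta^2+d\Omega_p^2\right)+y^{-m}g,\qquad C_{p+1}=A\wedge \mathrm{vol}(S^p),\qquad A=u\,\eta+d^cK. \label{ansatz}
\end{equation}
Here $u=y^{p+1}$, $d^c=i(\bar\partial-\partial)$, and $g$ is a K\"ahler metric with K\"ahler form $J$. The field strength is $dC_3$ in M-theory and $(1+*)dC_4$ in type IIB. Everything is determined by the potential $K$:
\begin{equation}
mJ=dd^cK,\quad \ell=\log\det(2\partial_a\bar\partial_bK),\quad \eta=dt+P,\quad P=-\frac{d^c\ell}{2m},\quad H\equiv\frac1u=\frac{\Delta\ell}{2m^2}. \label{data}
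\end{equation}
We write $J_k=J^k/k!$. Dots and $\Delta$ refer to $g$, so that for any functions $a,b$
\begin{equation}
dd^ca\wedge J_{n-1}=(\Delta a)J_n,\qquad (da\cdot d^cb)\,J_n=-da\wedge db\wedge J_{n-1}. \label{kahlerid}
\end{equation}

A central role will be played by the real $(n-1,n-1)$-form
\begin{equation}
T=\frac{\ell}{2m}\,dP\wedge J_{n-2}-HJ_{n-1}. \label{T}
\end{equation}
Up to orientation, $d^cT=-P\wedge dP\wedge J_{n-2}-d^cH\wedge J_{n-1}$ is the restriction of $*dC_{p+1}$ to $t=\text{const}$. The configuration (\ref{ansatz}) is a 1/8 BPS solution provided that
\begin{equation}
dd^cT=0. \label{eom}
\end{equation}
In terms of the curvature of $g$, for which $R=-\Delta\ell$, this is $\Delta R-\frac12R^2+R_{ij}R^{ij}=0$. These are the solutions of \cite{Kim,KimPark}, in the form of Eqs.\ (2.11)--(2.16) of \cite{GKW} up to the normalization of $t$ and of the field strength.

\subsection{Moduli space}\label{moduli}

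The vacua $AdS_5\times S^5$ and $AdS_4\times S^7$ correspond to a potential $K_0(r)$, $r=|z|>1$, with
\begin{equation}
rK_0'(r)=\left(r^{2n-4}-1\right)^{1/(n-2)}. \label{vac}
\end{equation}
We have chosen the unit of length so that the vacuum droplet is the unit ball. In general, let $D\subset\CC^n$ be a bounded open set with smooth boundary and components $D_I$, and let $B$ be its exterior. By a \emph{droplet solution} we mean a function $K$ with the following properties.
\begin{enumerate}
\item[(i)] $K$ is smooth in $B$ and solves (\ref{eom}), with $J>0$ and $H>0$.
\item[(ii)] Near $\partial D$,
\begin{equation}
K=\re W+\varrho^{\gamma}, \label{bc}
\end{equation}
where $W$ is holomorphic in $D$ and smooth up to $\partial D$. The function $\varrho$ is smooth up to the boundary, has a simple zero there, and $dd^c\varrho$ is positive on the complex tangent spaces of $\partial D$.
\item[(iii)] At infinity $K=K_0+O(r^{5-2n})$, and this estimate may be differentiated.
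\end{enumerate}
In (\ref{bc}) $W$ is extended smoothly across $\partial D$. Then $\bar\partial W$ vanishes to infinite order on $\partial D$, and we drop such terms from all boundary estimates.

If a droplet is not simply connected, $\im W$ may be multivalued. Its periods are the fluxes of $dC_{p+1}$ through the cycles obtained by fibering $S^p$ over surfaces ending on $\partial D$.

We consider families in which all these data depend smoothly on the parameters and the periods are fixed, so that $\delta W$ is single valued. The constant in $\im W$ on each droplet is part of the data, and we will see that it is a Wilson line. The symbol $\delta$ is the exterior derivative on the family, taken at fixed $z$ and $t$, and we put
\begin{equation}
\chi=\delta K,\qquad f=\delta\ell .
\end{equation}

\subsection{Regularity}\label{regularity}

Let us check that (\ref{bc}) describes a smooth spacetime. In this subsection ``smooth'' means smooth up to $\partial D$. We have
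\begin{equation}
mJ=\gamma\varrho^{m/2}\hat J,\qquad \hat J=dd^c\varrho+\frac{m}{2\varrho}\,d\varrho\wedge d^c\varrho .
\end{equation}
By (ii), $v=d\varrho\wedge d^c\varrho\wedge(dd^c\varrho)^{n-1}$ is a volume form up to the boundary. Since $\hat J^n=\frac{nm}{2\varrho}v\,(1+O(\varrho))$, we get $\ell=m\log\varrho+\text{smooth}$. It follows that $dd^c\ell\wedge\hat J^{n-1}=\frac{m^2}{2\varrho^2}v\,(1+O(\varrho))$, and hence $u=2\gamma\varrho^\gamma(1+O(\varrho))$. All the correction factors are smooth.

Thus $s\equiv y^2$ is itself a smooth function with a simple zero on $\partial D$, and
\begin{equation}
K-\re W=s^\gamma\Big(\frac1{2\gamma}+s\cdot\text{smooth}\Big),\qquad \ell=m\log s+\text{smooth}. \label{near}
\end{equation}
From this we obtain
\begin{equation}
y^{-m}g=\frac{ds^2+(d^cs)^2}{4s}+\text{smooth},\qquad \eta=dt-\frac{d^cs}{2s}+\text{smooth},
\end{equation}
where $ds^2$ now denotes the square of the one-form $ds$. The singular terms $(d^cs)^2/4s$ cancel in the metric, and the terms $s^{\gamma-1}d^cs$ cancel in $A$:
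\begin{equation}
G=dy^2+y^2d\Omega_p^2+\text{smooth},\qquad A-d\im W=u\cdot\text{smooth}. \label{smooth}
\end{equation}
The coordinate $y$ and the sphere combine into $\mathbb{R}^{p+1}$, on which both $s$ and $u\,\mathrm{vol}(S^p)$ are smooth. The metric is nondegenerate because its volume density is $y^p$ times a positive function. So the solution is regular, and $A-d\im W$ is a regular gauge near $\partial D$.

After pulling back to a surface $s=\epsilon$, we have the estimates
\begin{equation}
dH=0,\quad d\ell,\ dT,\ d^cT=O(1),\quad f,\ P,\ dP=O(s^{-1}),\quad J_{n-2}=O(s),\quad J_{n-1}=O(s^\gamma). \label{est}
\end{equation}
The bound on $d^cT$ holds because $*dC_{p+1}$ is regular. At infinity, in Cartesian components,
\begin{equation}
\chi=O(r^{5-2n}),\quad f,\ d\ell=O(r^{3-2n}),\quad H=O(r^{2-2n}),\quad dT,\ d^cT=O(r^{1-2n}). \label{estinf}
\end{equation}

\subsection{Moments}

Let $\mu_3=\sqrt\pi/\kappa$ and $\mu_2=(2\pi^2/\kappa^2)^{1/3}$ be the D3 and M2 brane tensions. Let $V_p$ be the volume of the unit $S^p$, and define
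\begin{equation}
\tau=\mu_pV_p,\qquad \nu=\frac{d^cT-i\,dT}{2\kappa^2\mu_p}=-\frac{i\,\partial T}{\kappa^2\mu_p}. \label{nu}
\end{equation}
The form $\nu$ has type $(n,n-1)$, and (\ref{eom}) says that it is closed. Therefore $d(h\nu)=\bar\partial h\wedge\nu$ for any function $h$. If $h$ is holomorphic in $D$ and smooth up to the boundary, the limit
\begin{equation}
\vev{h}=\lim_{\epsilon\to0}\oint_{s=\epsilon}h\,\nu \label{vev}
\end{equation}
exists and does not depend on the extension of $h$. The surface is oriented as the boundary of $D$.

Two cases have a direct meaning. If $h=1$ on $D_I$ and $h=0$ on the other droplets, $\vev h$ is the number $N_I$ of branes in $D_I$. If $h=z^\alpha$ is a monomial, the surface can be moved to infinity, so that
\begin{equation}
v_\alpha=\vev{z^\alpha}
\end{equation}
is a multipole moment of the solution.

The total $N=\sum N_I$ is fixed by (iii). The vacuum has $\oint d^cT=4\pi^3$ for $n=3$ and $32\pi^4$ for $n=4$, which gives $\tau=N$ and $\tau=\sqrt{2N}$ respectively.

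\subsection{Total derivative representation}

With $F=dA$, the field equations for $G$ and $A$ follow from
\begin{equation}
S=\frac1{2\kappa^2}\int\sqrt{-G}\,\Big(R[G]-\frac14y^{-2p}F_{\mu\nu}F^{\mu\nu}\Big). \label{action}
\end{equation}
The Chern-Simons term of M-theory does not contribute, since $\mathrm{vol}(S^2)$ squares to zero. In type IIB, (\ref{action}) contains one half of the self-dual 5-form, with twice the weight used for both halves in \cite{MR}. The two symplectic currents differ by a total derivative, and we use (\ref{action}) as the definition.

It is easier to work with the symplectic potential than with the current. Writing $\mathsf h_{\mu\nu}=\delta G_{\mu\nu}$, we take
\begin{equation}
\theta^\mu=\sqrt{-G}\left(\nabla_\nu\mathsf h^{\mu\nu}-\nabla^\mu\mathsf h-y^{-2p}F^{\mu\nu}\delta A_\nu\right)-\delta X^\mu,\qquad X^\mu=m\sqrt{-G}\,\nabla^\mu\log y . \label{theta}
\end{equation}
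The last term drops out of $\delta\theta^\mu$, which is the current of \cite{CW}. We regard $\theta^t$ as a top form on $B$, with the sphere factored out, and set
\begin{equation}
\omega=\delta\Theta,\qquad \Theta=\frac{V_p}{2\kappa^2}\int_B\theta^t .
\end{equation}

In Appendix \ref{apptheta} we evaluate (\ref{theta}) on the variation of (\ref{ansatz}) at fixed $z$. All terms containing $\delta u$ cancel between gravity and the gauge field, and what remains is
\begin{equation}
\theta^t=d\Big(-\chi\,dT+\frac1{4m}\,f\,d\ell\wedge J_{n-1}\Big). \label{exact}
\end{equation}
We also find there that a variation $\delta A=d\lambda$, with $\lambda$ a function on $B$, gives
\begin{equation}
\theta^t=-d\lambda\wedge d^cT. \label{gauge}
\end{equation}

The derivation of (\ref{exact}) does not use (\ref{eom}), and it shows what role supersymmetry plays. Supersymmetry makes the base K\"ahler and forces both $\delta\eta$ and $\delta(A-u\eta)$ to be of the form $d^c(\text{function})$. When multiplied by an $(n-1,n-1)$-form, $d^ca\wedge d^cb$ can be replaced by $da\wedge db$, which is exact. This accounts for the total derivative observed in \cite{MR}.

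\subsection{Regularity condition. Boundary term}\label{boundary}

The variation at fixed $z$ is not regular: it moves the locus $y=0$, and $\delta A$ does not vanish there. As was stressed in \cite{MR}, one must correct this before integrating.

Choose diffeomorphisms of the base which identify the members of the family, preserve $s$ near the boundary, and are trivial at large $r$. They are generated by a vector field $\xi$, smooth up to $\partial D$, with $\xi^t=0$ and $\xi(s)=-\delta s$ near $\partial D$. By (\ref{smooth}), the following variation is regular:
\begin{equation}
\delta_{\rm reg}G=\delta G+\mathcal L_\xi G,\qquad \delta_{\rm reg}A=\delta A+\iota_\xi F+d\lambda .
\end{equation}
Here $\lambda$ vanishes at large $r$, and near $\partial D$
\begin{equation}
\lambda=\iota_\xi(A-d\im W)-\im\delta W=-\im\delta W+O(u).
\end{equation}
Indeed, near the boundary $\delta_{\rm reg}A=(\delta+\mathcal L_\xi)(A-d\im W)$. Since $\theta$ is linear in the variation, there are three contributions. We integrate each over $s>\epsilon$, $r<r_0$.

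The first is (\ref{exact}). By (\ref{estinf}), its boundary term at $r_0$ is $O(r_0^{5-2n})$, as are its derivatives along the family. At $s=\epsilon$ we have $\chi=\re\delta W+O(s^{\gamma-1})$ and $f\,d\ell\wedge J_{n-1}=O(s^{\gamma-1})$. Since $\gamma>1$, only $\oint\re\delta W\,dT$ survives.

The second comes from $(\mathcal L_\xi G,\iota_\xi F)$. By the Einstein equations and $\xi^t=0$, it is the divergence of the Noether charge \cite{IW}, together with the variation of $X$:
\begin{equation}
\theta^t=\partial_i\Big[\sqrt{-G}\,(\nabla^i\xi^t-\nabla^t\xi^i)-\xi^iX^t\Big].
\end{equation}
Use $t$, $s$ and coordinates on $\partial D$. By (\ref{smooth}), $\sqrt{-G}=O(s^{m/2})$, $G^{s\mu}=O(s)$, $G^{t\mu}=O(1)$ and $\partial_{[\mu}\xi_{\nu]}=O(s^{-1})$. The $s$ component of the bracket is therefore $O(s^{m/2})$, and this contribution vanishes.

The third is (\ref{gauge}). Using (\ref{eom}), it gives $\oint\lambda\,d^cT\to-\oint\im\delta W\,d^cT$.

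\subsection{Symplectic form}

Adding the three contributions, we obtain
\begin{equation}
\Theta=\frac{V_p}{2\kappa^2}\lim_{\epsilon\to0}\oint_{s=\epsilon}\left(\re\delta W\,dT-\im\delta W\,d^cT\right)=-\tau\im\vev{\delta W}. \label{Theta}
\end{equation}
The term from the bulk and the term from the gauge transformation have combined into the holomorphic pairing (\ref{vev}). The choice of $\xi$ has dropped out, as it should. The symplectic form is
\begin{equation}
\boxed{\ \omega=-\tau\,\delta\im\vev{\delta W}\ } \label{omega}
\end{equation}
for any shape, topology and number of droplets.

When $W=\sum W_\alpha z^\alpha$ is a power series converging on a ball which contains the droplets, this reads
\begin{equation}
\omega=\tau\im\sum_{\alpha\neq0}\delta W_\alpha\wedge\delta v_\alpha . \label{darboux}
\end{equation}
The Taylor coefficients of $W$ are thus conjugate to the multipole moments.

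The conserved charges follow at once. The rotation of $z_a$ preserves $\Theta$ and acts by $\delta W=-iz_a\partial_aW$, so it is generated by
\begin{equation}
L_a=\tau\re\vev{z_a\partial_aW}\qquad(\text{no sum}). \label{charges}
\end{equation}

\subsection{K\"ahler potential}\label{kahler}

We now turn to the real part of $\vev{\delta W}$. Define
\begin{equation}
\FF=\frac{V_p}{4m\kappa^2}\int_Bd\ell\wedge d^c\ell\wedge J_{n-1}=\frac{V_p}{4m\kappa^2}\int_B|\nabla\ell|^2J_n . \label{Fdef}
\end{equation}
The integral converges at $\partial D$, where the integrand behaves as $s^{m/2-1}ds$. For $n=3$ it has a divergence $N^2\log r_0$ at infinity, which is the same for all solutions and which we subtract. On compact manifolds, the analogous Dirichlet energy of the Ricci potential appears in the functional $E_1$ of Chen and Tian \cite{CT,Pali}.

In Appendix \ref{appF} we show that (\ref{eom}) is the Euler-Lagrange equation of $\FF$, and that on solutions
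\begin{equation}
\delta\FF=2\tau\re\vev{\delta W}. \label{dF}
\end{equation}
Together with (\ref{Theta}), this establishes (\ref{main}).

Suppose that a family has complex coordinates in which $W=W_0+\hat W$, where $W_0$ is real and independent of $z$, and $\hat W$ depends holomorphically on these coordinates. Let $\partial,\bar\partial$ now act on the family. Then (\ref{main}) gives
\begin{equation}
\KK=\FF-2\tau NW_0,\qquad \partial\KK=\tau\vev{\partial\hat W},\qquad \omega=-i\,\partial\bar\partial\KK . \label{Kpot}
\end{equation}
So $\omega$ is of type $(1,1)$, with potential $\KK$. In particular, when the $W_\alpha$ are coordinates, $\tau v_\alpha=\partial\KK/\partial W_\alpha$. All the multipole moments are then derivatives of a single function.

The relations (\ref{Kpot}) are those satisfied by the logarithm of the norm of a coherent state $\exp(\tau\operatorname{Tr}\hat W)|0\rangle$. Berenstein proposed such wave functions for 1/8 BPS droplets from the gauge theory side \cite{Ber}. Here $W$ and $\KK$ are obtained from the geometry alone.

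\section{Applications}

\subsection{Changing the fluxes}

We have not assumed that the $N_I$ are constant. To find their conjugates, shift $W$ by a constant $-i\phi_I/\tau$ on each droplet. This leaves the metric and the field strength unchanged.

It does change the regular gauge potential. Fibering $S^p$ over a path from $D_I$ to $D_J$ gives a $(p+1)$-sphere, and the Wilson line $\mu_p\int C_{p+1}$ on this sphere shifts by $\phi_J-\phi_I$. By (\ref{Theta}), the shift acts as
\begin{equation}
\Theta\ \to\ \Theta+\sum_IN_I\,\delta\phi_I . \label{wilson}
\end{equation}
Thus $N_I$ generates translations of $\phi_I$. The common shift of all the $\phi_I$ is a null direction, because $N$ is fixed.

That electric fluxes are conjugate to Wilson lines is familiar in gauge theory (see e.g.\ \cite{FMS}). In the present setting it removes the restriction, made in \cite{MR}, that each droplet keep its flux. Once the Wilson lines are included, the sheets of fixed $N_I$ are symplectic reductions of one phase space. Since the Wilson lines have period $2\pi$, the $N_I$ are integer spaced upon quantization, and $e^{i(\phi_I-\phi_J)}$ moves one brane from $D_J$ to $D_I$.

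\subsection{The half-BPS case}\label{halfbps}

Let $n=3$, and write $z=(x,w)$ with $w\in\CC^2$. Let $\DD$ be a collection of planar droplets of total area $\pi$. The LLM solutions were put in K\"ahler form in \cite{Chen}. In our conventions, define
\begin{equation}
\varphi(x,\sigma)=\frac1\pi\int_\DD d^2x'\log\left(|x-x'|^2+\sigma\right),\qquad \psi=\partial_\sigma\varphi .
\end{equation}
Then $K$ is given parametrically by
\begin{equation}
|w|^2=\sigma e^{\psi},\qquad 2K=|x|^2+\sigma+\sigma\psi-\varphi . \label{LLMK}
\end{equation}
In the notation of \cite{MR}, $x=x_1-ix_2$, and $\sqrt\sigma$ is the coordinate called $y$ there.

The surface $\partial D$ is at $\sigma=0$, $x\in\DD$. Condition (ii) can be read off from (\ref{LLMK}) over the interior of $\DD$. Over $\partial\DD$ we rely on the smoothness of the LLM geometry \cite{LLM}, which there approaches the plane wave. Setting $\sigma=0$ gives
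\begin{equation}
\re W=\frac{|x|^2}2-\frac1\pi\int_\DD d^2x'\log|x-x'| . \label{LLMW}
\end{equation}
In Appendix \ref{appLLM} we evaluate (\ref{vev}) for $h=h(x)$ and find
\begin{equation}
\vev h=\frac1{2\pi\hbar}\int_\DD h\,d^2x,\qquad \hbar=\frac{\kappa}{4\pi^{5/2}}=\frac1{2\tau}. \label{LLMvev}
\end{equation}
Hence the symplectic potential of the LLM family is
\begin{equation}
\Theta=-\frac1{4\pi\hbar^2}\int_\DD\im\delta W\,d^2x . \label{LLMTheta}
\end{equation}
This formula also covers variations which exchange area between black regions. The areas of the white holes are the periods of $\im W$ and stay fixed.

To compare with \cite{MR}, let the normal displacement $\delta\gamma_\perp$ have zero integral on each component of $\partial\DD$. Write $\delta\gamma_\perp\,dl=d\varepsilon$, where $l$ is arc length. By (\ref{LLMW}), $\delta W$ is a Cauchy integral, up to constants which do not contribute:
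\begin{equation}
\delta W(x)=\frac1\pi\oint\frac{\varepsilon\,dx'}{x'-x},\qquad \im\delta W\big|_{\partial\DD}=\varepsilon+\frac1\pi\oint\varepsilon(l')\,\partial_{l'}\arg(x'-x)\,dl' .
\end{equation}
We substitute this in $\omega=-\frac1{4\pi\hbar^2}\oint d\varepsilon\wedge\im\delta W$. The second term drops out after an integration by parts, because $\partial_l\partial_{l'}\arg(x'-x)$ is a smooth symmetric kernel. Passing to the opposite orientation of the $(x_1,x_2)$ plane, we are left with
\begin{equation}
\omega=\frac1{8\pi\hbar^2}\sum_{\text{components}}\oint\!\oint dl\,dl'\ \mathrm{Sign}(l-l')\,\delta\gamma_\perp(l)\wedge\delta\gamma_\perp(l').
\end{equation}
This is the result of \cite{MR}, including the coefficient.

There are two further checks. First, (\ref{charges}) gives
\begin{equation}
L_1=\frac1{4\pi\hbar^2}\Big[\int_\DD|x|^2d^2x-\frac1{2\pi}\Big(\int_\DD d^2x\Big)^2\Big],
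\end{equation}
which is the energy that \cite{LLM} extracted from the asymptotic metric. Second, a direct evaluation of (\ref{Fdef}) in Appendix \ref{appLLM} gives
\begin{equation}
\FF=-\frac1{(2\pi\hbar)^2}\int_\DD\!\int_\DD d^2x\,d^2x'\log|x-x'|+\text{const}, \label{LLMF}
\end{equation}
whose variation agrees with (\ref{dF}). In this sector, then, (\ref{Kpot}) reduces to the known relation between the harmonic moments of a planar domain and its Coulomb energy \cite{WZ}.

\subsection{Quantization around the vacuum}\label{vacuum}

Equations (\ref{omega}) and $\delta\re\vev{\delta W}=0$ also hold for pairs of linearized solutions, whether or not these can be continued to exact ones. To see this, take a two-parameter family which obeys (ii) and (iii) exactly and (\ref{eom}) to first order. The field equation entered Section 2 only through bulk terms which are now of second order. They do not affect the exterior derivative of (\ref{main}) at the origin.

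Let $h$ be a homogeneous polynomial of degree $k\geq1$. In Appendix \ref{appmodes} we show that
\begin{equation}
\delta K=\frac{\re h(z)}{I_k}\int_{\log r^2}^\infty e^{-kx}\big(e^{(n-2)x}-1\big)^{\frac{3-n}{n-2}}dx \label{mode}
\end{equation}
is a linearized solution around (\ref{vac}). Here $I_k$ is the value of the integral at $r=1$, so that $\delta W=h$. For $n=3$ this is simply $\delta K=\re h/r^{2k}$. The moments of these modes are
\begin{equation}
\delta v_\alpha=NC_k\,\frac{\alpha!}{k!}\,\delta\overline W_\alpha,\qquad k=|\alpha|,\qquad
C_k=\begin{cases}k,&n=3,\\[2pt] \dfrac{2\,\Gamma(\frac k2+1)}{\sqrt\pi\,\Gamma(\frac{k+3}2)},&n=4.\end{cases} \label{Ck}
\end{equation}

No other linearized solutions with polynomial $\delta W$ need to be considered. After subtracting the modes (\ref{mode}), such a solution $\delta_1$ has constant $\delta_1W$. Pair it with a mode $h$ in $\delta\re\vev{\delta W}=0$. Since $N$ is fixed, this gives $\re\delta_1\vev h=0$. Replacing $h$ by $ih$, we find that all $\delta_1v_\alpha$ vanish, so $\delta_1$ is a null vector of (\ref{darboux}).

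The symplectic form at the vacuum is therefore
\begin{equation}
\omega=-i\sum_{\alpha\ne0}g_\alpha\,\delta W_\alpha\wedge\delta\overline W_\alpha,\qquad g_\alpha=\tau NC_k\frac{\alpha!}{k!}>0,
\end{equation}
where $\tau N=N^2$ in type IIB and $\tau N=\sqrt2N^{3/2}$ in M-theory. The variables $a_\alpha=\sqrt{g_\alpha}\,W_\alpha$ become standard annihilation operators, and (\ref{charges}) becomes $L_a=\sum\alpha_a\,a_\alpha^\dagger a_\alpha$. The partition function of the Fock space is
\begin{equation}
\operatorname{Tr}\prod_aq_a^{L_a}=\prod_{\alpha\neq0}\frac1{1-q^\alpha}.
\end{equation}
As expected, this is the large $N$ count of symmetric polynomials of $N$ points in $\CC^n$, which describes the scalar chiral rings of the D3 and M2 theories \cite{Kinney,BM}.

\section{Conclusions and future directions}

We have computed the symplectic form of the 1/8 BPS droplet geometries of type IIB supergravity and M-theory. The calculation needs only the K\"ahler structure and the behavior of $K$ at the boundaries. It therefore applies equally to the more supersymmetric solutions within this class, with no need to solve their Monge-Amp\`ere or Toda equations. The answer (\ref{main}) supplies Darboux variables, conserved charges and a K\"ahler potential.

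Several questions remain open. We have taken (i)--(iii) as the definition of the moduli space, and have not shown that every regular solution of the form (\ref{ansatz}) can be presented in this way. The linearized analysis suggests that, near the vacuum, $W$ modulo constants determines a unique solution. Proving this is a free boundary problem, for which $\FF$ is the natural functional. We have also established the positivity of the K\"ahler metric only at the vacuum.

We kept the periods of $\im W$ fixed, and one would like to treat them on the same footing as the $N_I$. The case of $AdS_7\times S^4$ requires a separate analysis at infinity. Finally, the reduction in the number of states at finite $N$ is not visible in a Fock space. It would be interesting to see whether a holomorphic quantization based on $\KK$ can reproduce it.

\appendix
\section{Appendix}

\subsection{The symplectic potential}\label{apptheta}

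We describe a vector density $V^\mu$ by its components $V^i$ and $V^\eta=V^t+P_iV^i$. Indices $i,j$ are raised with $g$. Put $a=\log y$ and $b=-ma/2$, so that $\sqrt{-G}=e^{2b}\sqrt g$ and $(p+1)a+2nb=2b$. We omit an overall factor $\sqrt g$ from all components.

\paragraph{Gravitational part.} Let $k=\partial_t$, so that $k_\mu=-y^2\eta_\mu$. The variation of $P$ contributes the traceless tensor $k_\mu\delta P_\nu+k_\nu\delta P_\mu$ to $\mathsf h$. The one-form $\delta P=-d^cf/2m$ is divergence free and invariant under $k$. The divergence of this tensor is therefore $\delta P^\nu(dk)_{\nu\mu}$, where $dk=-2y^2da\wedge\eta-y^2dP$. It contributes
\begin{equation}
\theta^\eta=2\,da\cdot\delta P,\qquad \theta^i=u\,(dP)^{ij}\delta P_j . \label{g1}
\end{equation}

The rest of $\mathsf h^\mu{}_\nu$ equals $2\delta a$ times the identity in the $p+1$ directions of $k$ and the sphere. On the base it equals $U^j{}_i=2\delta b\,\delta^j_i+\delta g^j{}_i$, where $\delta g^j{}_i=g^{jl}\delta g_{li}$. For a variation of the K\"ahler potential, $\delta g^j{}_j=2f$ and $\nabla_j\delta g^j{}_i=\partial_if$. Hence $\mathsf h=4\delta b+2f$. This part has no $\eta$ component, and it gives
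\begin{align}
\theta_i&=\nabla_jU^j{}_i+2U^j{}_i\,\partial_jb-U^j{}_j\,\partial_ib-2(p+1)\,\delta a\,\partial_ia-\partial_i\mathsf h\notag\\
&=\big[-2\partial_i\delta b-2f\partial_ib+2\delta g^j{}_i\,\partial_jb\big]-\partial_if-H^2\delta u\,\partial_iu . \label{g2}
\end{align}
In the last step we used $(n-1)m^2+2(p+1)=(p+1)^2$.

The square bracket is $\delta X^i$, since $X^i=-2\sqrt g\,\nabla^ib$. Moreover $X^\eta=0$, so $(\delta X)^\eta=-\delta P_iX^i=-m\,da\cdot\delta P$. Subtracting $\delta X$ from the sum of (\ref{g1}) and (\ref{g2}), we get
\begin{equation}
\theta_G^\eta=H\,du\cdot\delta P,\qquad \theta^i_G=-\nabla^if-H^2\delta u\,\nabla^iu+u\,(dP)^{ij}\delta P_j . \label{thetaG}
\end{equation}

\paragraph{Gauge field part.} We have $F=du\wedge\eta+uM$, with $M=dP+mHJ$. For a variation $\delta A=\delta u\,\eta+\beta$, where $\beta$ is a one-form on the base,
\begin{equation}
\theta_F^\eta=dH\cdot\beta,\qquad \theta_F^i=-M^{ij}\beta_j+H^2\delta u\,\nabla^iu . \label{thetaF}
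\end{equation}
In our case $\beta=u\,\delta P+d^c\chi$. We add (\ref{thetaG}) and (\ref{thetaF}), using $-mJ^{ij}\delta P_j=\frac12\nabla^if$:
\begin{equation}
\theta^\eta=dH\cdot d^c\chi,\qquad \theta^i=-\tfrac12\nabla^if-M^{ij}(d^c\chi)_j .
\end{equation}

By (\ref{data}), $dP\wedge J_{n-1}=-mHJ_n$, and therefore $*M=-dP\wedge J_{n-2}$. Restoring the volume form and using (\ref{kahlerid}), we find that $\theta^t=\theta^\eta-P_i\theta^i$ is
\begin{equation}
\theta^t=d\chi\wedge dH\wedge J_{n-1}+\frac1{4m}\,df\wedge d\ell\wedge J_{n-1}+\frac1{2m}\,d^c\ell\wedge d^c\chi\wedge dP\wedge J_{n-2}.
\end{equation}
Only the $(1,1)$ part of $d^c\ell\wedge d^c\chi$ contributes, so we may replace it by $d\ell\wedge d\chi$. The first and third terms then sum to $-d\chi\wedge dT$, which proves (\ref{exact}).

In the same way, (\ref{thetaF}) with $\delta u=0$ gives
\begin{equation}
\theta^t_F=\beta\wedge\left(d^cH\wedge J_{n-1}+P\wedge dP\wedge J_{n-2}\right)=-\beta\wedge d^cT,
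\end{equation}
which proves (\ref{gauge}).

\subsection{Variation of $\FF$}\label{appF}

Let $E=d\ell\wedge d^c\ell\wedge J_{n-1}$. Since $m\,\delta J=dd^c\chi$,
\begin{equation}
\delta E=2\,df\wedge d^c\ell\wedge J_{n-1}+\frac1m\,d\ell\wedge d^c\ell\wedge dd^c\chi\wedge J_{n-2}.
\end{equation}
We integrate both terms by parts, using $\Delta\ell=2m^2H$, $mfJ_n=dd^c\chi\wedge J_{n-1}$ and $dd^c\ell=-2m\,dP$. This gives
\begin{equation}
\delta E=4m\,dd^c\chi\wedge T+d\left(2f\,d^c\ell\wedge J_{n-1}-2\ell\,P\wedge dd^c\chi\wedge J_{n-2}\right).
\end{equation}
Next, $dd^c\chi\wedge T=\chi\,dd^cT+d(d^c\chi\wedge T-\chi\,d^cT)$. The two boundary terms containing an undifferentiated $\ell$ combine into $2\ell\,d(P\wedge d^c\chi\wedge J_{n-2})$. Thus $\delta E=4m\chi\,dd^cT+d\Xi$, where
\begin{equation}
\Xi=-4m\chi\,d^cT-4mH\,d^c\chi\wedge J_{n-1}+2f\,d^c\ell\wedge J_{n-1}-2\,d\ell\wedge P\wedge d^c\chi\wedge J_{n-2}. \label{Xi}
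\end{equation}
This shows that (\ref{eom}) is the Euler-Lagrange equation. By (\ref{estinf}), $\Xi$ does not contribute at infinity. Taking the motion of the surface $s=\epsilon$ into account, on solutions we have
\begin{equation}
\delta\int_BE=-\lim_{\epsilon\to0}\oint_{s=\epsilon}\left(\Xi+\iota_\xi E\right).
\end{equation}

Write $\chi=\re\delta W+\tilde\chi$. By (\ref{near}),
\begin{equation}
\tilde\chi=\tfrac12s^{\gamma-1}\delta s+O(s^\gamma),\qquad d^c\tilde\chi=\tfrac m4s^{\gamma-2}\delta s\,d^cs+O(s^{\gamma-1}),\qquad f=\frac{m\,\delta s}s+O(1).
\end{equation}
Consider first the terms containing $\tilde\chi$, $f$ or $\xi$. The first term of (\ref{Xi}) is $O(s^{\gamma-1})$ by (\ref{est}). So is the last, because the leading parts of $P$ and $d^c\tilde\chi$ are both proportional to $d^cs$. The second term, the third term and $\iota_\xi E$ are equal to
\begin{equation}
(-1,\ +2,\ -1)\times m^2s^{-2}\,\delta s\;d^cs\wedge J_{n-1}+O(s^{\gamma-1})
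\end{equation}
respectively. Their leading parts cancel, and the remainder tends to zero.

We are left with the terms containing $\re\delta W$, for which $d^c\re\delta W=d\im\delta W$. The second term of (\ref{Xi}) is then exact on $s=\epsilon$. The last one becomes $-4m\im\delta W\,dT$ after an integration by parts. Therefore
\begin{equation}
\delta\int_BE=4m\lim_{\epsilon\to0}\oint\left(\re\delta W\,d^cT+\im\delta W\,dT\right)=8m\kappa^2\mu_p\re\vev{\delta W},
\end{equation}
which is (\ref{dF}).

\subsection{Moments of the LLM solutions}\label{appLLM}

Let $\zeta=-\sigma\partial_\sigma\psi=\frac14\nabla_x^2\varphi$. This is the function $\frac12-z$ of \cite{MR}. Let $d_x$ be the differential at fixed $\sigma$, and define
\begin{equation}
Z=\frac\zeta{1-\zeta},\qquad \vartheta=d^c\log|w|,\qquad V=\tfrac12d_x^c\psi .
\end{equation}
From (\ref{LLMK}) we get $d^c\sigma=2\sigma(1+Z)(\vartheta-V)$ and $d_xV=2\partial_\sigma\zeta\,d^2x$. Furthermore,
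\begin{gather}
J=\tfrac12d\sigma\wedge(\vartheta-V)+\tfrac\sigma2\,d\vartheta+(1-\zeta)\,d^2x,\notag\\
\ell=-2\psi,\qquad P=(1+Z)V-Z\vartheta,\qquad H=Z/\sigma .
\end{gather}
Substituting these in (\ref{ansatz}) gives the LLM metric, with $V$ as its one-form and $\vartheta+dt$ as the Hopf form of the second 3-sphere.

On a surface of constant $\sigma$,
\begin{align}
P\wedge dP\wedge J&=\vartheta\wedge d\vartheta\wedge\Big[Z\zeta\,d^2x+\tfrac\sigma2\big(d_xZ\wedge V-Z(1+Z)\,d_xV\big)\Big],\notag\\
d^cH\wedge J_2&=\vartheta\wedge d\vartheta\wedge(\sigma\partial_\sigma Z-Z)\,d^2x,\\
dT&=-\tfrac\sigma4\,\vartheta\wedge d\vartheta\wedge d_x(Z\,d_x\psi).\notag
\end{align}
Using $\partial_\sigma Z=(1+Z)^2\partial_\sigma\zeta$, these combine into
\begin{equation}
d^cT-i\,dT=\vartheta\wedge d\vartheta\wedge\Big[(\zeta-\sigma\partial_\sigma\zeta)\,d^2x+\tfrac{i\sigma}2\,d_x\big(Z\,\partial_x\psi\,dx\big)\Big]. \label{LLMnu}
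\end{equation}

Extend $h(x)$ to a smooth function of compact support. Then $\bar\partial h$ is supported outside $\DD$ and vanishes to infinite order on $\partial\DD$. By Stokes' theorem we may compute $\vev h$ on these surfaces, in the limit $\sigma\to0$. After an integration by parts, the last term of (\ref{LLMnu}) gives $\sigma$ times a bounded integral, so it drops out.

The function $\zeta-\sigma\partial_\sigma\zeta$ is the convolution of the characteristic function of $\DD$ with $2\sigma^2/\pi(|x|^2+\sigma)^3$, which tends to a delta function. Since $\oint\vartheta\wedge d\vartheta=4\pi^2$, we obtain $\vev h=(2\pi^{3/2}/\kappa)\int_\DD h\,d^2x$. This is (\ref{LLMvev}).

The same expressions give
\begin{equation}
\int_BE=4\pi^2\int d\sigma\,d^2x\left(4\sigma^2(\partial_\sigma\psi)^2+\sigma|\nabla_x\psi|^2\right).
\end{equation}
This is bilinear in the characteristic function of $\DD$. Apart from the cutoff, the kernel is invariant under translations, rotations and scalings. It is therefore a multiple of $\log(r_0/|x-x'|)$ plus a constant. The multiple is fixed by the divergence $N^2\log r_0$ of $\FF$, and (\ref{LLMF}) follows.

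\subsection{Linearized solutions}\label{appmodes}

In this subsection $x=\log r^2$ and $j=n-2$. We consider complex perturbations of the form $\Phi=\Phi_0(x)+h\,\Phi_1(x)$ and work to first order in $h$. A prime is the $x$ derivative at fixed $h$. We also use the derivative $\mathsf D=z\cdot\partial$, for which $\mathsf Dh=kh$ and $\mathsf Dx=1$.

In a frame adapted to the radial direction, the matrix $r^2\partial\bar\partial\Phi$ is triangular. Its diagonal entries are $\Phi'$, with multiplicity $n-1$, and $\mathsf D\Phi'$. Only these entries matter at first order. With $M=2K'$ and $\hat H=2mH$, Eq.\ (\ref{data}) becomes
\begin{equation}
\ell=\log\left(M^{n-1}\mathsf DM\right)-nx,\qquad \hat H=\frac{2\,\mathsf D(M^{n-1}\ell')}{M^{n-1}\mathsf DM},
\end{equation}
and (\ref{eom}) becomes
\begin{equation}
\mathsf DQ=0,\qquad Q=M^{n-1}\hat H'+(n-1)M^{n-2}\ell'^2 .
\end{equation}

Put $b=(e^{jx}-1)^{-1}$, so that $b'=-jb(1+b)$. The vacuum has
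\begin{equation}
M=b^{-1/j},\quad M'=M(1+b),\quad \ell'=2b,\quad \hat H=4M^{1-n},\quad Q=Q_0=-4(n-1).
\end{equation}
Now take $\delta M=\mathsf e\,Mb$, where $\mathsf e=he^{-kx}$ satisfies $\mathsf D\mathsf e=0$ and $\mathsf e'=-k\mathsf e$. We find successively
\begin{equation}
\delta\ell=2\mathsf e\,b,\qquad \delta\ell'=-2\mathsf e\,b\,(k+j+jb),\qquad \delta\hat H=-\mathsf e\,\hat H\big(k+j+(n-1)b\big).
\end{equation}
The variation of $Q$ is then
\begin{align}
\frac{\delta Q}{4\mathsf e}={}&\big(k+(n-1)(1+b)\big)\big(k+j+(n-1)b\big)+(n-1)\,jb(1+b)\notag\\
&-(n-1)^2b(1+b)-(n-1)\,b\,(2k+2j+jb)\notag\\
={}&(k+n-1)(k+n-2).
\end{align}
Hence $\mathsf D\,\delta Q=0$, and the perturbation is a solution. The mode (\ref{mode}) is $-2/I_k$ times its real part.

This mode decays as $r^{6-2n-k}$. Near $r=1$ it equals $\re h$ plus $x^{\gamma-1}$ times a smooth function. It therefore obeys the linearized conditions (ii) and (iii), with $\delta W=h$.

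By rotational invariance, only the part of the mode proportional to $\bar h$ contributes to $\delta v_\alpha$. For this part $\partial\ell=\ell'\,\partial x$ and $\partial H=H'\,\partial x$. On a sphere of constant $r$, only the transverse entries of $dP$ and $J$ then appear in $\partial T$. It follows that $\nu$ is $NQ/Q_0$ times the invariant measure of unit mass, and
\begin{equation}
\frac{\delta Q}{Q_0}=\frac{(k+n-1)(k+n-2)}{(n-1)I_k}\,\frac{\bar h}{r^{2k}} .
\end{equation}
The monomials are orthogonal on the unit sphere, and the average of $|z^\alpha|^2$ is $\alpha!\,(n-1)!/(k+n-1)!$. Therefore
\begin{equation}
\delta v_\alpha=N\,\frac{(n-2)!\;\alpha!}{(k+n-3)!\;I_k}\,\delta\overline W_\alpha .
\end{equation}
Finally, $I_k=1/k$ for $n=3$, and $I_k=\sqrt\pi\,\Gamma(\frac{k+1}2)/2\Gamma(\frac k2+1)$ for $n=4$. This gives (\ref{Ck}). In both theories $C_1=1$, as it must be, since $\delta W=\delta W_1z_1$ translates the droplet by $\delta\overline W_1$.

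\end{document}
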